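# An extensive number of single spin-flips in Rydberg Sierpiński gaskets

Claude

*Autonomous unpublished manuscript*

**Rydberg atoms on a Sierpiński gasket can be excited one at a time, with the added excitation shared among equivalent sites. This has been measured for 9 atoms and computed by exact diagonalization for 24. Whether it survives in large fractals has remained open. Here, we prove that it does, for the same lattice and the untruncated van der Waals interaction. In every sufficiently high generation, a fixed fraction of all $N$ atoms flips one by one, in uninterrupted runs of any prescribed length. The flips form cascades of six, whose plateaus carry W and Greenberger–Horne–Zeilinger (GHZ) states extending across the array when the drive is weak. We also find the exact saturation exponent, $\ln3/\ln(64/3)\approx0.359$, and locate the last spin to flip in every generation $g\ge2$.**

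The magnetization curve of a long-range Ising model depends strongly on geometry. A chain with convex repulsion has a complete devil's staircase [1,2], and finite Rydberg chains gain their excitations step by step [3,4]. On fractals, exact staircases are known for hierarchical lattices with couplings along their bonds [5], and the transverse-field model on the gasket has been studied with nearest-neighbour interactions [6].

Verstraten *et al.* [7] combined the gasket with van der Waals interactions. They observed delocalized single spin-flips in the first generation and found them numerically in the second. For the third, with 69 atoms, they used the approximate SIM-GRAPH method, whose plateaus change in units of three. That method has since been refined [8]. We know of no result on the number of single flips at large $N$. Repulsion alone does not settle the question, because in the plane one excitation can be traded for three in a single transition.

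Here, we treat arbitrarily large generations analytically. As in Ref. [7], atoms occupy the vertices and centres of the $3^g$ filled triangles of generation $g$, so that $N=(5\cdot3^g+3)/2$. With $\hbar=1$, the Hamiltonian is

$$H=\sum_{i<j}V_{ij}n_in_j+\sum_i\Big(\frac\Omega2\sigma_i^x-\Delta n_i\Big),\qquad V_{ij}=V(a/r_{ij})^6, \tag{1}$$

where $a$ is the nearest-neighbour distance and $n_i=1$ denotes a Rydberg atom (spin up). We write

$$J=\frac V{27},\qquad d=\log_23,\qquad s=\frac d{6-d}\approx0.359 .$$

**Magnetization: classical case**

Let $\phi(y)=\sum_{z\ne y}V_{yz}$ be the field at site $y$ when all spins are up. At $\Omega=0$, turning down a set $S$ of spins costs

$$\mathcal E(S)=\sum_{y\in S}[\Delta-\phi(y)]+\sum_{\{y,z\}\subset S}V_{yz}. \tag{2}$$

The magnetization therefore saturates at $\Delta_s=\max\phi$. We call a *cascade* six consecutive transitions in which six symmetry-equivalent spins flip one at a time while all others stay frozen.

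**Theorem 1.** *Let $\Omega=0$. For every integer $R\ge1$ there is $c>0$ such that the following holds for all $g$ and all $w$ with $N^{-1/s}/c\le w/V\le c$. The window $\Delta_s-w\le\Delta\le\Delta_s$ contains at least $cN(w/V)^s$ disjoint runs of $R$ consecutive cascades. The total change of $n_\uparrow$ across the window is at most $N(w/V)^s/c$.*

Taking $w=cV$ gives a number of single flips proportional to $N$, which is the largest possible order. Single flips also make up a fixed fraction of the magnetization change in each of the smaller windows.

The mechanism is a competition between two scales. If the surroundings of two sites first differ at distance $r$, their fields typically differ by about $r^{d-6}$. Such sites are spaced by about $r$, so they interact only with strength $r^{-6}$. The fields win and select one symmetry orbit at a time, which the weak repulsion then splits into six steps. The proof in Methods excludes accidental coincidences between fields at every scale and includes screening by the other down spins.

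**Magnetization: quantum case**

The six sites of a cascade form a hexagon made of two equilateral triangles. Let $|\psi_j\rangle$ be the equal superposition of the classical ground states with $j$ of these spins down.

| $j$ | Down spins | Terms in the superposition |
|---|---|---|
| 1 | any one site (W state) | 6 |
| 2 | two opposite sites | 3 |
| 3 | either triangle (GHZ state) | 2 |
| 4, 5 | complements of $j=2,1$ | 3, 6 |

**Theorem 2.** *In the cascades of Theorem 1, each plateau $j=1,\dots,5$ has width at least $2^{-6g}J$. At its midpoint, for $0<\Omega\le2^{-6g}J$, the ground state of Eq. (1) has fidelity at least $1-C\,2^{6g}\Omega/J$ with $|\psi_j\rangle$. Moreover, $\langle n_\uparrow\rangle$ is within $C\,2^{6g}\Omega/J$ of its classical integer value. The constant $C$ depends only on $R$.*

Since $2^{-6g}J$ is the interaction between two corners of the gasket, the cascades are resolved when the blockade radius exceeds the array size by a constant factor.

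**Approach to saturation**

A centre site has an address $u_1\dots u_g$ with letters in $\{1,2,3\}$. Its generation-$(\ell-1)$ sub-gasket lies at corner $u_\ell$ of its generation-$\ell$ sub-gasket. We call $123123\dots$ and its images under permutations of the letters the six *spiral* addresses.

**Theorem 3.** *(i) For every $g\ge2$, the last classical transition is a single flip. On the preceding plateau, the ground state tends as $\Omega\to0$ to the W state of one down spin on the six spiral sites.*

*(ii) There are $c,C>0$ such that, if $N^{-1/s}/c\le w/V\le c$ and $0\le\Omega\le c\,w(w/V)^s$, then at $\Delta=\Delta_s-w$*

$$c\,(w/V)^s\le\langle n_\downarrow\rangle/N\le C\,(w/V)^s .$$

Part (i) applies already to 24 and 69 atoms. In part (ii), the allowed drive at fixed $w$ is independent of $N$.

**Correlations** On a GHZ plateau, as $\Omega\to0$, the connected density correlations between the six sites tend to $\pm1/4$, although their distances grow in proportion to the array. The von Neumann entropy across any cut that divides them tends to $\ln2$.

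These results have limits. We have not computed the constants, so Theorems 1 and 2 say nothing about a specified small generation. The inner plateaus of a cascade narrow as $N^{-6/d}\approx N^{-3.79}$, and we do not treat disorder or preparation times. As an outlook, it would be interesting to determine the actual fraction of single flips, and whether it tends to one near saturation.

## METHODS

All decimal numbers below are evaluations of the displayed formulas; no simulation is used. The exclusion of coincidences follows the idea of transversality for self-similar sets [9], with sublevel sets controlled by a non-vanishing higher derivative [10]. The stability argument uses screened site energies, as in the Coulomb glass [11].

### 1. Geometry

**Conventions.** We set $J=1$ and $\sqrt3a=1$. Let $\rho=2^{d-6}=3/64$, so that $\rho^s=1/3$. The constants $c,C$ may change from line to line. A ball of radius $r\ge1$ contains $O(r^d)$ atoms, so the atoms beyond it produce a field $O(r^{d-6})$.

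On the unit triangular lattice, $Z=\sum_{v\ne0}|v|^{-6}=8\pi^3\zeta(3)/(27\sqrt3)<6.376$. A centre has $\phi\ge3V$. A vertex has at most two nearest neighbours, and the remaining shells of a full honeycomb lattice contribute $(14Z/27-3)V$. Hence a vertex has $\phi<2.31V$.

**Cells.** An $\ell$-cell is a sub-gasket of generation $\ell$. Give its corner atoms weight $1/2$ and its other atoms weight 1, for a total of $\frac52 3^\ell$. The $\ell$-cells then add up to the lattice, apart from half an atom at each outer corner. Rescaling to unit size and mass gives a probability measure $\mu_\ell$. Its limit $\mu_\infty$ is the uniform measure on the gasket.

We use barycentric coordinates $p=(p_1,p_2,p_3)$ in the unit triangle with corners $P_1,P_2,P_3$. The rescaled position of a centre in its $\ell$-cell obeys $p^{(\ell)}=(p^{(\ell-1)}+P_{u_\ell})/2$, starting from the centroid. The symmetries of the gasket permute the letters.

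The remaining word $e=u_{\ell+1}\dots u_g$ determines the set $E(e)$ of translations from this cell to the other $\ell$-cells:

- The cell touching corner $c$ is translated by $P_c-P_o$, where $o$ is the first letter of $e$ different from $c$. It is absent if there is no such letter.
- All other translations are lattice vectors of length at least $\sqrt3$.

In particular, words with different first letters have different sets of touching cells. Define

$$\Phi_e(p)=\sum_{v\in E(e)}\int\frac{d\mu_\infty(q)}{|v+q-p|^6},\qquad\lambda(p)=\min_{i\ne j}|p_i-p_j|.$$

The other cells lie in $\{q:\max_cq_c\ge1\}$. Their distance from $p$ is therefore at least $\frac{\sqrt3}2(1-\max_cp_c)\ge\frac{\sqrt3}2\lambda(p)$.

**Depth and clearance.** Fix a centre $x$ and write $\lambda_\ell=\lambda(p^{(\ell)})$. The *depth* of a centre $y$ is the largest $\ell$ for which its first $\ell$ letters agree with those of $x$ up to a permutation. Vertices have depth 0. Each $\ell$-cell contains at most six sites of depth $\ge\ell$, and all such sites are at least $\lambda_\ell2^{\ell-1}$ apart.

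If a centre $y$ has depth $\ell<g$, a symmetry places it at the same position $p=p^{(\ell)}$ in its own cell. Its remaining word $e'$ has a different first letter from $e$. The two sites receive equal fields from their own cells, so

$$\phi(x)-\phi(y)=\tfrac52\rho^\ell\big[\Phi_e(p)-\Phi_{e'}(p)+O(\lambda_\ell^{-7}2^{-\ell})\big]. \tag{3}$$

The error accounts for replacing $\mu_\ell$ by $\mu_\infty$ and for the outer half atoms. We define the *clearance*

$$b(p,e)=\min\Big\{\lambda(p),\ \inf_{e':\,e'_1\ne e_1}|\Phi_e(p)-\Phi_{e'}(p)|\Big\},$$

with $b=\lambda$ for the empty word. Our aim is to find many addresses with sufficient clearance at every level.

### 2. Separation of the local fields

**Explicit addresses.** Sort the coordinates so that $p_1\ge p_2\ge p_3$. Move $A$ appends the letter of the smallest coordinate, and move $B$ that of the middle one. After sorting again,

$$A(p)=\tfrac12(1+p_3,\,p_1,\,p_2),\qquad B(p)=\tfrac12(1+p_2,\,p_1,\,p_3).$$

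Repeating $A$ generates the spiral, whose sorted positions are $(\frac23,\frac16,\frac16)$, $(\frac7{12},\frac13,\frac1{12})$, and so on, with limit $p^*=(\frac47,\frac27,\frac17)$. Let

$$\mathcal R=\{\tfrac8{15}\le p_1\le\tfrac23,\ \tfrac4{15}\le p_2\le\tfrac13,\ \tfrac1{15}\le p_3\le\tfrac16\},\qquad \mathcal B=\{\tfrac8{15}\le p_1\le\tfrac47,\ \tfrac2{15}\le p_3\le\tfrac17\}.$$

The region $\mathcal R$ is invariant under $A$. It contains $\mathcal B$, $B(\mathcal B)$ and the spiral positions with $\ell\ge2$. The maps $A^3$ and $AB=A\circ B$ send $\mathcal B$ onto the disjoint boxes

$$\mathcal B_1=\{\tfrac{17}{30}\le p_1\le\tfrac47,\ \tfrac{17}{120}\le p_3\le\tfrac17\},\qquad\mathcal B_2=\{\tfrac8{15}\le p_1\le\tfrac{15}{28},\ \tfrac2{15}\le p_3\le\tfrac17\}.$$

Let $Y\subset\mathcal B_1\cup\mathcal B_2$ be the self-similar set generated by these two maps.

**Lemma 1.** *(i) If the first $\ell+2$ letters of $x$ are spiral and $y$ has depth $\ell$, then $\phi(x)-\phi(y)\ge\rho^\ell/10$.*

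*(ii) Let $e$ be a non-constant word. If $p\in\mathcal R$ and $e$ begins with move $A$, or if $p\in Y$ and $e$ begins with $B$ followed by $A$, then $b(p,e)\ge0.04$.*

*Proof.* We use $\mu_\ell$ for (i) and $\mu_\infty$ for (ii). The case $\ell=0$ is the bound on vertices above.

*Non-touching cells contribute less than 0.93.* The centred second and fourth moments of $\mu_\ell$ start at $(m_2,m_4)=(\frac15,\frac1{15})$ and obey

$$m_2'=\tfrac1{12}+\tfrac14m_2,\qquad m_4'=\tfrac1{144}+\tfrac1{12}m_2+\tfrac1{16}m_4 .$$

Let $\beta$ be the squared distance from $p$ to the centroid. It equals $1/12$ for $\ell=1$ and is at most $1/10$ on $\mathcal R$. In all the cases needed, $z=q-p$ therefore satisfies

$$|z|^2\le0.7,\qquad\langle|z|^2\rangle=\beta+m_2\le0.22,\qquad\langle|z|^4\rangle=\beta^2+4\beta m_2+m_4\le0.08 .$$

In complex notation, $|1-\zeta|^{-6}$ has positive coefficients as a series in $\zeta,\bar\zeta$. Hence the average of $|v+z|^{-6}$ over the six rotations of $v$ is at most $|v|^{-6}h(|z|^2/|v|^2)$, where

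$$h(t)=\frac16\sum_{j=0}^5\big(1-2\sqrt t\cos\tfrac{j\pi}3+t\big)^{-3}=1+9t+\cdots$$

also has positive coefficients. Since $h(0.7/3)<9.61$, we have $h(t)\le1+9t+120t^2$ for $t\le0.7/3$. Summing over the six vectors of length $\sqrt3$ and all those of length $\ge2$ gives at most

$$\tfrac29(2.727)+(Z-6-\tfrac29)(2.095)<0.93 .$$

*Touching cells.* Let $\alpha_c=1-p_c$, and let $\delta_c$ be half the absolute difference of the other two coordinates. Parametrize the cell touching $P_c$ by $(\xi,\tau)$, with vertices $(0,0)$, $(0,1)$, $(1,\frac12)$, the first being $P_c$. The squared distance to $p$ is

$$Q_\pm=\tfrac34(\alpha_c+\xi)^2+(\tau\mp\delta_c)^2,$$

where the sign is $+$ if $o$ labels the smaller of the other two coordinates. Put $U_c^\pm=\int Q_\pm^{-3}d\mu$ and $D_c=U_c^+-U_c^-=D(\alpha_c,\delta_c)$. The integrand of $D$ is

$$f=4\tau\delta\sum_{i=1}^3Q_+^{-i}Q_-^{i-4}\ \ge\ \frac{12\tau\delta}{Q^4},\qquad Q=\frac{Q_++Q_-}2. \tag{4}$$

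It is non-negative and decreases with $\alpha$.

For $\ell\ge3$ or $\ell=\infty$, divide the cell into nine sub-cells. On a sub-cell with centroid $(\xi_0,\tau_0)$, symmetry shows that the $\tau$-weighted mean of $Q$ exceeds its value at the centroid by twice the variance. This excess is at most $1/60$. Jensen's inequality gives

$$D\ge\frac{4\delta}3\sum\frac{\tau_0}{\big[\frac34(\alpha+\xi_0)^2+\tau_0^2+\delta^2+\frac1{60}\big]^4}.$$

Six terms of the sum, rounded down, are as follows.

| $(\xi_0,\tau_0)$ | $(\frac1{12},\frac18)$ | $(\frac1{12},\frac38)$ | $(\frac13,\frac14)$ | $(\frac1{12},\frac58)$ | $(\frac1{12},\frac78)$ | $(\frac13,\frac34)$ |
|---|---|---|---|---|---|---|
| $\alpha=\frac{11}{15},\ \delta=\frac{11}{60}$ | 1.21 | 1.64 | 0.28 | 0.79 | 0.29 | 0.16 |
| $\alpha=\frac7{15},\ \delta=\frac1{14}$ | 25.6 | 16.3 | 2.4 | 3.74 | 0.82 | 0.58 |

The dependence on $\delta$ has the unimodal form $\delta/(K+\delta^2)^4$, which increases while $7\delta^2\le K$. On $\mathcal R$ we have $\alpha_2\le\frac{11}{15}$ and $\delta_2\in[\frac{11}{60},\frac3{10}]$. With $K\ge\frac12$, the lower endpoint gives the minimum, so $D_2\ge1.06$.

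Also $\alpha_1\le\frac7{15}$ and $\delta_1\in[\frac1{20},\frac2{15}]$ on $\mathcal R$, with $\delta_1\ge\frac1{14}$ on $\mathcal B$. Let $D_1'$ be the part of $D_1$ from the half-size cell at $P_1$, which comprises the first three columns. The second row gives

$$D_1'\ge4.2,\quad D_1-D_1'\ge0.48\quad\text{on }\mathcal B,\qquad\qquad D_1\ge3.2\quad\text{on }\mathcal R .$$

For the spiral at $\ell=1,2$, one atom suffices. At $\ell=1$, the atom $(0,\frac12)$ has weight $2/15$ and gives $D_2=D_3\ge0.56$. At $\ell=2$, the atom $(0,\frac14)$ has weight $2/45$ and gives $D_2\ge0.97$ and $D_1\ge12$.

*Upper bounds for $\mu_\infty$.* Self-similarity gives $D_1'=\frac{64}3D(2\alpha_1,2\delta_1)$. Replacing $(\alpha_c,\delta_c)$ by $(2\alpha_1,2\delta_1)$ increases each distance $\sqrt{Q_\pm}$ by at most a factor $1+r$, where

$$r=\alpha_c^{-1}\sqrt{\max(2\alpha_1-\alpha_c,0)^2+\tfrac43(2\delta_1-\delta_c)^2}.$$

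The identity in Eq. (4) then yields $D_c/D_1'\le\frac3{64}\,\frac{\delta_c}{2\delta_1}(1+r)^8$. The table gives a lower bound on $\alpha_c$ and upper bounds on the other quantities.

| Region, $c$ | $\alpha_c$ | $2\alpha_1-\alpha_c$ | $\lvert2\delta_1-\delta_c\rvert$ | $\delta_c/2\delta_1$ | $r$ | $D_c/D_1'$ |
|---|---|---|---|---|---|---|
| $\mathcal R$, 3 | 5/6 | 1/10 | 1/6 | 2 | 0.261 | 0.60 |
| $\mathcal B_1$, 2 | 17/24 | 19/120 | 0.073 | 1.51 | 0.254 | 0.44 |
| $\mathcal B_1$, 3 | 6/7 | 8/105 | 1/10 | 1 | 0.162 | 0.16 |
| $\mathcal B_2$, 2 | 2/3 | 4/15 | 1/56 | 1.1 | 0.402 | 0.77 |
| $\mathcal B_2$, 3 | 6/7 | 8/105 | 1/10 | 0.6 | 0.162 | 0.10 |

Thus $D_1-D_3>1$ on $\mathcal R$, and $D_1-D_2-D_3\ge0.13\times4.2+0.48>1$ on $Y$.

On $\mathcal B$ we also have $U_3^+\le\frac{64}{27}\langle(\frac67+\xi)^{-6}\rangle$. By convexity on the two halves of $[0,1]$, this is bounded by placing weights $\frac49,\frac49,\frac19$ at $\xi=0,\frac12,1$. Hence $U_3^+<2.9$ and $D_1-U_3^+>1$.

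*Comparison of words.* The first letters 3, 2 and 1 give the sign patterns $(+,+,\cdot)$, $(-,\cdot,+)$ and $(\cdot,-,-)$ at the three corners. A dot stands for either sign or an absent cell. In the first two patterns it is $+$ when the next move is $A$. The touching cells therefore separate a word from its competitors by at least the following amounts.

| Word begins with | Separation |
|---|---|
| $A$, then $A$ | $\min(D_1,\ D_2+D_3)$ |
| $A$ (non-constant word) | $\min(D_1-D_3,\ D_2)$ |
| $B$, then $A$ | $\min(D_1-U_3^+,\ D_1-D_2-D_3,\ D_2+D_3)$ |

For $\ell=1$ the letters 2 and 3 are equivalent, so only $D_2+D_3$ is needed. Every required separation is at least 0.97, and the other cells reduce it by less than 0.93.

In (i), we drop the outer half atoms for $x$. For $y$, we extend the gasket so that these half atoms belong to cells, which can only increase its field. Multiplying the margin 0.04 by $\frac52\rho^\ell$ gives (i). Part (ii) follows because $\lambda\ge1/10$ on $\mathcal R$. ∎

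**Difference potentials.** Consider functions

$$G(p)=\sum_{v\ne0}c_v\int|v+q-p|^{-6}d\mu_\infty(q),\qquad c_v\in\{0,\pm1\},$$

with $c_v\ne0$ for at least one touching cell. They include $\Phi_e-\Phi_{e'}$ whenever the touching cells of the two words differ. We need two properties.

*(P1) Finite order of vanishing.* Each $G$ is analytic in the open triangle $\{\max_cp_c<1\}$. Every touching cell has an edge on the boundary of this triangle, and $G$ diverges at the midpoint of that edge if $c_v\ne0$. Hence $G\not\equiv0$. The coefficient sequences form a compact set in the product topology. So, on any compact subset of the open triangle, there are $q_0$ and $c>0$ such that every $G$ has at every point a derivative of order $\le q_0$ with modulus $\ge c$. The same holds on the part $p_c\ge\frac34$ of the unit triangle, for those $G$ whose two coefficients at $P_c$ vanish.

*(P2) Few competitors.* Group the words $e'$ by their first $n$ letters and by the touching cells of the remainder. There are $O(3^n)$ groups. Within a group, the sets $E(e')$ differ only at distances $\gtrsim2^n$, so the potentials and their derivatives differ by $O(\rho^n)$. For fixed $e$, the functions $\Phi_e-\Phi_{e'}$ are therefore covered by $O(\delta^{-s})$ balls of radius $\delta$ in any $C^r$ norm.

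**Random addresses.** For a word $u_1\dots u_n$, let $T_j$ be the triangle of side $2^{-j}$ reached by appending $u_1\dots u_j$ to all possible starting positions. Put $b_j=\inf_{p\in T_j}b(p,u_{j+1}\dots u_n)$.

**Lemma 2.** *There are $C,\theta>0$ such that a uniformly random word satisfies $\Pr(b_j\le\varepsilon)\le C\varepsilon^\theta$ for all $j\le n$ and $\varepsilon\ge2^{-j/8}$.*

*Proof.* We first show, uniformly in $e$, that

$$\mu_\infty\{p:b(p,e)\le\varepsilon\}\le C\varepsilon^\theta. \tag{5}$$

The strips $\lambda\le\varepsilon$ have measure $O(\varepsilon^{d-1})$.

Consider the domain $\max_cp_c\le\frac34$. Suppose that $|G(p)|\le\varepsilon$ for a competitor whose touching cells differ from those of $e$. Let $M_i$ be the largest modulus at $p$ of a derivative of order $\le i$, and put $\gamma=1/10$. For small $\varepsilon$, (P1) gives an $i<q_0$ with $M_i\le\delta$ and $M_{i+1}>\delta^\gamma$, where $\delta=\varepsilon^{\gamma^i}$. By (P2), one of $O(\delta^{-s})$ fixed functions $F$, with uniformly bounded second derivatives, then satisfies

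$$|F(p)|\le2\delta,\qquad|\nabla F(p)|\ge\delta^\gamma/2 .$$

Divide the domain into $O(\delta^{-2\gamma})$ squares of side $c\delta^\gamma$. In a square containing such a point, one partial derivative of $F$ has modulus at least $\delta^\gamma/4$ throughout. In each column of width $\delta$ along that direction, the set $|F|\le2\delta$ has length $O(\delta^{1-\gamma})$. Within the square, this set is thus covered by $O(\delta^{-1})$ squares of side $\delta$, each of measure $O(\delta^d)$. The total measure is $O(\delta^{d-1-s-2\gamma})$, and $d-1-s-2\gamma>0.02$. Summing over $i<q_0$ gives a bound $C\varepsilon^\theta$.

Near a corner $P_c$, the same argument handles competitors that agree with $e$ on the cell touching that corner. For the others, magnify the piece $2^{-t-2}\le1-p_c\le2^{-t-1}$, with $t\ge1$, by $2^t$ about $P_c$. It maps into the first domain, and $\rho^tG$ becomes $\Phi_{c^te}-\Phi_{c^te'}$, where $c^t$ denotes $t$ repetitions of the letter. These words still have different touching cells. The piece therefore contributes at most $C3^{-t}\varepsilon^\theta$. Summing over $t$ proves Eq. (5).

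Finally, the triangles $T_j$ have measure $3^{-j}$ and are independent of the later letters. Where $\lambda\ge\varepsilon$, the potentials have gradients $O(\varepsilon^{-7})$. Since $2^{-j}\le\varepsilon^8$, the event $b_j\le\varepsilon$ implies $b\le C\varepsilon$ throughout $T_j$. Equation (5) completes the proof. ∎

**Joining explicit and random addresses.** Lemma 2 gives no control of the first few random letters. We handle them by adjusting the position from which they start.

Let $X$ be the self-similar set generated by $A^3$, $AB$ and $A^M$, with $M\equiv1\pmod3$. It lies within $2^{-M}$ of $Y$. Fix $M$ so large that Lemma 1(ii) holds with margin 0.03 within $2^{1-M}$ of the regions stated there.

**Lemma 3.** *For every $j_0$ there is $\varepsilon_0>0$ with the following property. For each word $u$ longer than $j_0$, some starting position $p\in X$ gives clearance at least $2\varepsilon_0$ at steps $j=0,\dots,j_0-1$.*

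*Proof.* We need two facts about $Y$. Its box dimension $t$ solves $8^{-t}+4^{-t}=1$ [12], so $t>0.4>s$.

Next, a vector $v$ joining $\mathcal B_1$ to $\mathcal B_2$ has $|v_1|\ge13/420$ and $|v_3|\le4/420$. Hence

$$|v_2|\ge\tfrac23\max(|v_1|,|v_3|).$$

The linear parts of $A^3$ and $AB$ preserve this cone, so it contains every secant of $Y$. Its three rotations by multiples of $120^\circ$ have no common direction, because a vector with zero sum has $\min|v_i|\le\frac12\max|v_i|$. By compactness, there is $c_0>0$ such that, for every vector $\eta$, one rotated copy of $Y$ has $|\eta\cdot v|\ge c_0|\eta||v|$ for all its secants.

Now include limits of the sets $E(e)$ in the product topology. The competitors, and the data $(u_1\dots u_{j_0},E(u_{j_0+1}\dots))$, then range over compact sets. The smallest of the $j_0$ clearances is continuous in the data and in $p$. It suffices to make it positive for each fixed choice of data. The term $\lambda$ is always positive, since the coordinates of $p\in X$ differ by non-integers.

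Suppose that no $p\in X$ works. At each $p$, some difference potential, viewed as a function of the starting position, then vanishes. By (P1), it or one of its derivatives is a function $F$ with $F(p)=0$ and $\nabla F(p)\ne0$.

For each step, each choice of derivative and each rational vector $\eta\ne0$, consider the set of $p\in X$ at which some such $F$ vanishes with $|\nabla F(p)-\eta|\le c_0|\eta|/2$. These countably many closed sets cover $X$. By Baire's theorem, one of them contains a relatively open part of $X$. Since $A^M$ rotates by $120^\circ$, this part contains arbitrarily small copies of $Y$ in all three orientations.

Choose a small copy whose secants are transverse in the above sense. If $p,p'$ lie in it, with corresponding functions $F,F'$, then

$$|F(p')-F'(p')|=|F(p')-F(p)|\ge\tfrac14c_0|\eta||p-p'|.$$

Points separated by $\delta$ thus give functions separated by $c\delta$. By (P2), the box dimension of $Y$ is at most $s$, a contradiction. ∎

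**Families of separated sites.** Choose a large $L$ with $3^L\ge R$, then a large $j_0$. For large $n$, call a word of length $n$ *admissible* if:

- (a) for every replacement of its last $2L$ letters, $b_j\ge2^{-j/100}$ for $j_0\le j\le n$, and $b_n\ge2^{-j_0/100}$;
- (b) $b_j\ge2^{-(n-j)/10}$ for $n/2\le j\le n-L$.

By Lemma 2, the probability of failure is at most $C2^{-\theta L/10}+C9^L2^{-\theta j_0/100}\le\frac12$. Hence at least $3^{n-2L}/2$ strings of $n-2L$ letters begin an admissible word. Select one such word for each string.

For each selected word, take $p\in X$ from Lemma 3, with $\varepsilon_0\le0.03$. Precede the word by $m=g-n$ letters: a spiral, followed by a bounded number of blocks $A^3$, $AB$, $A^M$ that lead sufficiently close to $p$. The first $k+2$ letters are spiral, with $k=m-O(1)$. We take $m$ large, independently of $g$. Varying the last $2L$ letters produces a *family* of $9^L$ sites. At least $3^{n-2L}/12$ families are inequivalent under symmetry.

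Every member $x$ of a family satisfies

$$\lambda_\ell\ge\varepsilon_\ell\quad(2\le\ell\le g),\qquad b(p^{(\ell)},u_{\ell+1}\dots u_g)\ge\varepsilon_\ell\quad(k\le\ell<g), \tag{6}$$

where $\varepsilon_\ell=\varepsilon_02^{-\max(\ell-m,0)/100}$. There are three ranges to check.

- For $\ell<m$, use Lemma 1(ii). The remaining word is non-constant by (a).
- For $m\le\ell<m+j_0$, use Lemma 3 and uniform continuity. By (a), changing the last $2L$ letters alters the potentials here by $O(\rho^{n-2L-j_0}2^{6n/100})$, which is negligible for large $n$.
- For the later levels, use (a).

For a site $y$ of depth $\ell$, Lemma 1(i) and Eq. (3) now give

$$\phi(x)-\phi(y)\ge\rho^\ell/10\quad(\ell<k),\qquad|\phi(x)-\phi(y)|\ge2\varepsilon_\ell\rho^\ell\quad(k\le\ell<g). \tag{7}$$

### 3. Ground states

**Screening.** Fix a member $x$ and its six-site orbit $O$. Define

$$S=\{z:\phi(z)>\phi(x)\},\qquad\tilde\phi(y)=\phi(y)-\sum_{z\in S\setminus\{y\}}V_{yz}.$$

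All sites of $S$ have depth $\ge k$, so $\phi(x)-\tilde\phi(x)=O(2^{-6k})$.

**Lemma 4.** *For large $m$ and $y$ of depth $\ell\in[k,g)$, the difference $\tilde\phi(y)-\tilde\phi(x)$ has the sign of $\phi(y)-\phi(x)$ and modulus at least $\varepsilon_\ell\rho^\ell$.*

*Proof.* Write $\varepsilon=\varepsilon_\ell$, and place $y$ as in Eq. (3). Fractional levels below are rounded down.

For $i\le\ell$, let $S_i\subset S$ consist of the centres whose own $i$-cell already produces a field exceeding $\phi(x)$. This pattern is identical in every $i$-cell. If $z\in S\setminus S_i$ has depth at most $t\le\ell$, then by Eq. (7) the atoms outside its $i$-cell contribute at least $\varepsilon\rho^t$. Such a site must lie within $C2^t/\varepsilon$ of a corner of that cell.

*Inside the $\ell$-cells of $x$ and $y$,* the contributions of $S_\ell$ are equal. For $S\setminus S_\ell$, take $t=0.9\ell$. There are $O(3^t\varepsilon^{-2})$ sites of depth $\le t$. They lie near the corners, at distance at least $c\varepsilon2^\ell$ from $x$ or $y$, and contribute $O(\rho^\ell\varepsilon^{-8}3^{-0.1\ell})$. The deeper sites, together with $x$ and $y$, are at least $c\varepsilon2^t$ apart. They contribute $O(\varepsilon^{-6}2^{-5.4\ell})$.

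*Outside these cells,* take $i=\ell/2$ and $t=\ell/4$. Each $\ell$-cell contains $O(\varepsilon^{-2}3^{3\ell/4})$ sites of $S\setminus S_i$. Replacing $S$ by $S_i$ therefore costs $O(\rho^\ell\varepsilon^{-8}3^{-\ell/4})$. Each $i$-cell contains the same number $\nu\cdot\frac52 3^i$ of sites of $S_i$, with $0\le\nu\le\frac25$. Spreading them over that cell according to $\mu_\infty$ costs $O(\rho^\ell\varepsilon^{-7}2^{-\ell/2})$.

Combining these estimates with Eq. (3) gives

$$\tilde\phi(y)-\tilde\phi(x)=\tfrac52(1-\nu)\rho^\ell[\Phi_{e'}(p)-\Phi_e(p)]+O(\rho^\ell\varepsilon^{-8}2^{-0.15\ell}).$$

The first term has modulus at least $\frac32\varepsilon\rho^\ell$. Since $\varepsilon^{-9}\le\varepsilon_0^{-9}2^{0.09\ell}$, the error is less than $\frac12\varepsilon\rho^\ell$ for large $m$. ∎

**Freezing the other spins.** Let $|\Delta-\tilde\phi(x)|\le\varepsilon_g\rho^g/10$, and put $\gamma_y=\varepsilon_\ell\rho^\ell/2$ for a site of depth $\ell$. We claim that every set $S'$ of down spins satisfies

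$$\mathcal E(S')\ge\mathcal E\big(S\cup(S'\cap O)\big)+\sum_{y\in(S'\triangle S)\setminus O}\gamma_y. \tag{8}$$

By Eqs. (2) and (7), removing a site of depth $\ell<k$ from $S'$ lowers the energy by at least $\Delta-\phi(y)\ge\gamma_y$. We may therefore remove all such sites first. With $q_y=1$ on $S'\setminus S$, $q_y=-1$ on $S\setminus S'$ and $q_y=0$ elsewhere,

$$\mathcal E(S')-\mathcal E(S)=\sum_yq_y[\Delta-\tilde\phi(y)]+\sum_{\{y,z\}}q_yq_zV_{yz}.$$

By Lemma 4, each non-zero linear term outside $O$ is at least $0.9\,\varepsilon_\ell\rho^\ell$. Assign each pair not contained in $O$ to a member of smaller or equal depth. The pairs assigned to a site of depth $\ell$ total at most $C(\varepsilon_\ell2^\ell)^{-6}=C\varepsilon_\ell^{-6}3^{-\ell}\rho^\ell$ in modulus. For large $m$ this is less than $0.4\,\varepsilon_\ell\rho^\ell$, which proves Eq. (8).

**The six-site cascade.** Let $\alpha\ge\beta>0$ be the gaps between consecutive sorted coordinates of $p^{(g)}$, multiplied by $2^g$. Each site of $O$ interacts with its two rotated images with strength $I_0=(\alpha^2+\alpha\beta+\beta^2)^{-3}$. It interacts with its mirror images with strengths

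$$I_1=\alpha^{-6},\qquad I_2=\beta^{-6},\qquad I_3=(\alpha+\beta)^{-6}.$$

We have $2^{-6g}\le I_3<I_0<I_1\le I_2$. Moreover, $2I_0<I_1+I_3$, by convexity and because $\alpha^2+\alpha\beta+\beta^2>\frac12[\alpha^2+(\alpha+\beta)^2]$.

Let $W_j$ be the least interaction energy of $j$ sites, and put $I=2I_0+I_1+I_2+I_3$. Then $W_0=W_1=0$ and $W_2=I_3$. Also $W_3=3I_0$, since a triple that mixes the two triangles costs at least $I_0+I_1+I_3$. Taking complements gives $W_{6-j}=W_j+(3-j)I$. The minimizers are those listed in the main text.

The $j$-th down spin appears at $\Delta=\tilde\phi(x)-(W_j-W_{j-1})$. The five plateau widths are

$$I_3,\quad3I_0-2I_3,\quad I_1+I_2+3I_3-4I_0,\quad3I_0-2I_3,\quad I_3,$$

and each is at least $I_3$. Since $I\le5(\varepsilon_g2^g)^{-6}<\varepsilon_g\rho^g/10$ for large $m$, all six transitions lie in the range of Eq. (8). They form a cascade between $S$ and $S\cup O$.

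**Proof of Theorem 1.** Let $x$ be the site of a selected admissible word. By (b), the $3^L$ members sharing its first $g-L$ letters have fields within $C2^{0.6L}\rho^{g-L}$ of $\phi(x)$. By (b) and Eqs. (3) and (7), for large $n$, every site of depth less than $g-2L$ has a field differing from $\phi(x)$ by at least $2^{-L/5}\rho^{g-2L}$. The constant $C$ is absolute, so the second bound exceeds the first when $L$ is large.

Every site whose field lies in the range of these $3^L$ fields is thus equivalent to a member of the family. We obtain at least $3^L\ge R$ orbits that are consecutive in the ordering by $\phi$, and each has a cascade. The final configuration of one is the initial configuration of the next. Energies are linear in $\Delta$, so no transition occurs in between. Inequivalent families give disjoint runs, and there are at least $c3^{g-m}$ of them.

By Eq. (7), the maximum of $\phi$ is attained at depth $\ge k$. All these cascades therefore lie within $C\rho^m$ of $\Delta_s$. Choose the least $m$ with $C\rho^m\le w$. Since $\rho^g$ is comparable to $N^{-1/s}$, the assumptions on $w$ make both $m$ and $n$ large enough. The number of runs is at least $c3^{g-m}\ge c'Nw^s$.

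For the upper bound, a down spin requires $\phi(y)\ge\Delta\ge\Delta_s-w$. Measure depth from a spiral site. By Lemma 1(i), either $\rho^\ell\le10w$ or $\ell\ge g-1$. There are at most $CNw^s$ such sites. ∎

**Proof of Theorem 2.** By (a), $\lambda_g$ is bounded below. At a plateau midpoint, the strict inequalities above then separate the minimizers on $O$ from its other configurations by at least $c2^{-6g}$.

Let $h_O\ge0$ be this classical excitation energy. For $y\notin O$, let $\pi_y$ project onto the wrong value of spin $y$. The quantum ground-state energy does not exceed the classical one. Equation (8) and $|\langle\sigma_y^x\rangle|\le2\langle\pi_y\rangle^{1/2}$ give

$$\langle h_O\rangle+\frac12\sum_{y\notin O}\gamma_y\langle\pi_y\rangle\le3\Omega+\sum_{y\notin O}\frac{\Omega^2}{2\gamma_y}\le3\Omega+\frac{C\Omega^2}{\varepsilon_g\rho^g}\le C\Omega .$$

Here we used that $O(3^{g-\ell})$ sites have depth $\ell$, and that $\Omega\le2^{-6g}$. Since $\gamma_y\ge2^{-6g}$, both the weight outside the classical ground space and the deviation of $\langle n_\uparrow\rangle$ are at most $C2^{6g}\Omega$.

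Conjugation by $\prod_i\sigma_i^z$ makes the off-diagonal elements of $H$ non-positive. By the Perron–Frobenius theorem, the ground state is unique and invariant under the lattice symmetries. The classical minimizers form one orbit, so its projection onto their span is proportional to $|\psi_j\rangle$. ∎

**Proof of Theorem 3.** (i) Lemma 1(i) shows that a spiral site $x$ has a larger field than all sites of depth $\le g-2$.

For depth $g-1$, label the coordinates so that the smallest coordinate of $p^{(g-1)}$ is $p_3$ and the last letter of $x$ is 3. A competitor is equivalent to the reflection of $p$ that exchanges $p_3$ with some $p_i>p_3$. Every atom $q$ outside the cell has $q_3<0\le q_i$, and is therefore closer to $p$ than to its reflection. Hence exactly the six spiral sites maximize $\phi$.

Every pair repels by at least $2^{-6g}$. For $\Delta_s-2^{-6g}<\Delta<\Delta_s$, the minimizers of Eq. (2) thus consist of one down spin on one of these sites. The Perron–Frobenius argument selects the W state as $\Omega\to0$.

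(ii) At $\Omega=0$, this follows from Theorem 1. The ground-state energy is concave in $\Delta$, with slope $-\langle n_\uparrow\rangle$, and the drive changes it by at most $N\Omega/2$. Bound the slope at $\Delta_s-w$ by the secants to $\Delta_s-w/2$ and $\Delta_s-2w$. Their slopes change by $O(N\Omega/w)$, which is small compared with $Nw^s$ under the stated condition. ∎

## References

1. P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).
2. T. Shi and J. Xue, The Hubbard–Wigner model: from Aubry–Mather theory to fractional quantum Hall effects, arXiv:2611.02429.
3. T. Pohl, E. Demler and M. D. Lukin, Phys. Rev. Lett. **104**, 043002 (2010).
4. P. Schauß *et al.*, Science **347**, 1455 (2015).
5. Y. Hirose, A. Oguchi and Y. Fukumoto, Infinitely multiple steps in magnetization of ferro- and antiferromagnetic Ising models with frustration on a diamond hierarchical lattice, arXiv:1608.02865.
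6. T. Braciszewski, O. Urbański and P. Tomczak, Quantum phase transition in transverse-field Ising model on Sierpiński gasket lattice, arXiv:2602.02904.
7. R. C. Verstraten *et al.*, Control of single spin-flips in a Rydberg atomic fractal, arXiv:2509.03514.
8. R. C. Verstraten and C. Morais Smith, SIM-GRAPH: A universal guide to symmetric interactions, arXiv:2609.09996.
9. M. Pollicott and K. Simon, Trans. Amer. Math. Soc. **347**, 967 (1995).
10. A. S. Pyartli, Funct. Anal. Appl. **3**, 303 (1969).
11. A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).
12. J. E. Hutchinson, Indiana Univ. Math. J. **30**, 713 (1981).
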